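\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact results for the re-entrant localization transition of the partly pinned hard-sphere systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dynamical arrest of equisized hard spheres in partly pinned (PP) and quenched-annealed (QA) matrices is studied without any closure approximation, for a Monte Carlo dynamics with jumps of range $L$ in dimension $d\geq2$. For large but finite $L$, the diffusion-localization line of the PP system is proved to be re-entrant, while the QA system with the same matrix density stays localized at any fluid density. The PP phase diagram is determined exactly as $L\to\infty$, with a single boundary for the self and collective dynamics. For every $L$, both QA diffusion coefficients are shown to vanish whenever that of an isolated particle does. For this dynamics, the contrast between the two models predicted by the mode-coupling theory is thus established, whereas the re-entrant collective transport that it implies for the QA system is ruled out.
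\end{abstract}

\maketitle

When some particles of an equilibrium fluid are suddenly immobilized and the others are left to move among them, the result is called a partly pinned (PP) system. It differs from a quenched-annealed (QA) system \cite{MadGla}, whose matrix is equilibrated alone and frozen before the mobile particles are added. The two matrices are the same when the mobile component is infinitely dilute. Otherwise, the PP matrix keeps an imprint of the particles that were left free \cite{Kra10,Kra14}.

In computer simulations, this imprint has a striking effect. Kim, Miyazaki, and Saito found that adding mobile particles at fixed matrix density can restore diffusion in an arrested PP system, but not in a QA system \cite{Kim09,Kim11}. They attributed this re-entry to a more open pore space, an idea which underlies the present work. For the QA system, the trapping of particles in disconnected voids was analyzed by Kurzidim, Coslovich, and Kahl \cite{Kur10,Kur11}.

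On the theoretical side, Krakoviack showed that the mode-coupling theory (MCT) for fluid-matrix systems \cite{Kra07,Kra09} reproduces this difference between the two hard-sphere models \cite{Kra11}. The same calculation gives a re-entrant \emph{collective} transition for both of them. This is not seen in the QA simulations, and Ref.~\cite{Kra11} left open whether the theory or the data are at fault. Later approaches to pinned fluids, such as an alternative MCT \cite{SzaFle} and the theories of Refs.~\cite{CamBir,PhaSch}, also rest on approximations. Rigorous proofs of tracer diffusion exist for bulk Brownian hard spheres \cite{Osada} and for constrained lattice gases \cite{TonBir,BloTon}, but we know of no proof of a re-entry in a PP system.

In this paper, we give such a proof for the two hard-sphere models of Ref.~\cite{Kra11}, evolving by Monte Carlo jumps of sufficiently large range. We also locate the PP transition line asymptotically. For jumps of any range, we answer the question about collective transport in the QA system.

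The spheres have unit diameter and volume $v$, and lie in a periodic cube of side $\Lambda$ in dimension $d\geq2$. Both models derive from a grand-canonical bulk system of activity $z$. Its mean volume fraction $\phi$ increases with $z$ and is taken below the close-packing value $\phi_{\rm cp}$. We call \emph{void} the set $V$ of points at distance at least $1$ from all matrix centers, and \emph{holes} the points, forming a set $H$, at distance at least $1$ from all centers, mobile or not.

In the PP system, each particle is pinned independently with probability $x<1$, so that the matrix and fluid volume fractions are $\phi_{\rm m}=x\phi$ and $\phi_{\rm f}=(1-x)\phi$. Given the matrix, the fluid is grand canonical in $V$ with activity $z_{\rm f}=(1-x)z$ \cite{Kra10}. In the QA system, all particles are pinned, $\phi_{\rm m}=\phi$, and a fluid of arbitrary activity $z_{\rm f}>0$ is equilibrated in $V$. The limit $\Lambda\to\infty$ is taken at fixed $\phi$ and $x$ (PP), or $\phi$ and $z_{\rm f}$ (QA). Conditions on $z$ are meant to hold for all large $\Lambda$.

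Each fluid particle attempts, at unit rate, a displacement drawn uniformly from the ball of radius $L$, whose volume is written $1/w$. The move is accepted if it creates no overlap at the arrival point. With $u_i(t)$ the unwrapped displacement of particle $i$ along the first axis, and $N_{\rm f}$ the number of fluid particles, the self and collective mean-squared displacements are
\begin{equation}
M_{\rm s}(t)=\frac{\langle\sum_i u_i(t)^2\rangle}{\langle N_{\rm f}\rangle},\qquad
M_{\rm c}(t)=\frac{\langle[\sum_i u_i(t)]^2\rangle}{\langle N_{\rm f}\rangle}.
\end{equation}
The brackets include the average over the matrix. In the dilute limit, both reduce to the function $M_0(t)$ of an isolated particle. The limits of $M(t)/2t$ as $t\to\infty$ at fixed $\Lambda$ are denoted by $D_{\rm s}$, $D_{\rm c}$, and $D_0(\phi_{\rm m})$.

A system is called \emph{diffusive} if $M_{\rm s}$ and $M_{\rm c}$ both exceed $ct$, for some $c>0$, all $t$, and all large $\Lambda$. It is called \emph{localized} if their upper limits as $\Lambda\to\infty$ are bounded in $t$. Nonergodicity parameters would not do here, since isolated traps give a long-time plateau on both sides of the transition \cite{Kur11}.

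Finally, let $\eta_{\rm c}$ be the threshold of continuum percolation: Poisson points of density $\nu$, linked when closer than $L$, percolate for $v\nu L^d>\eta_{\rm c}$. In three dimensions, $\eta_{\rm c}\simeq0.342$ \cite{LorZif}. Our results are the following.

\medskip\noindent
(I) \emph{Let $L>0$ and $\Lambda>2L+2$. In the PP system at fixed $\phi$, $D_{\rm s}$ and $D_{\rm c}$ are nonincreasing functions of $x$ and are at least $D_0(\phi)$. In the QA system, with $\gamma=\exp(2^dvz_{\rm f})$,}
\begin{equation}
D_{\rm s},\,D_{\rm c}\leq\gamma D_0(\phi_{\rm m}),\qquad M_{\rm s}(t)\leq3\gamma M_0(t)\quad\text{for all }t.
\label{QA}
\end{equation}

\noindent
(II) \emph{For any $0<\varepsilon<1$, there is $L_0(d,\varepsilon)$ such that, for $L\geq L_0$:}

(a) \emph{the inequality $\phi\geq\phi_{\rm cp}-L^{-\varepsilon}$ implies $z\geq L^{d+\varepsilon}$;}

(b) \emph{if $z\geq L^{d+\varepsilon}$, the QA system is localized for every $z_{\rm f}$, and the PP system is localized for $\phi_{\rm f}\leq(1-\varepsilon)\eta_{\rm c}L^{-d}$;}

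(c) \emph{the PP system is diffusive if $z\leq L^{d-\varepsilon}$ or if $\phi_{\rm f}\geq(1+\varepsilon)\eta_{\rm c}L^{-d}$.}
\medskip

The resulting phase diagram is drawn in Fig.~\ref{fig}. To see the re-entry, fix any matrix density such that
\begin{equation}
\phi_{\rm cp}-L^{-\varepsilon}\leq\phi_{\rm m}<\phi_{\rm cp}-2\eta_{\rm c}L^{-d}.
\label{window}
\end{equation}
The PP system is then localized at low $\phi_{\rm f}$, becomes diffusive near $\phi_{\rm f}=\eta_{\rm c}L^{-d}$, and remains so up to close packing. The QA system with the same $\phi_{\rm m}$ never leaves the localized state.

\begin{figure}
\begin{picture}(250,125)
\put(30,20){\vector(1,0){185}}
\put(30,20){\vector(0,1){95}}
\multiput(115,64)(0,4){12}{\circle*{1}}
\put(27,60){\line(1,0){6}}
\thicklines
\put(115,20){\line(0,1){40}}
\put(115,60){\line(1,0){95}}
\put(112,8){$d$}
\put(14,58){$\eta_{\rm c}$}
\put(180,6){$\ln z/\ln L$}
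\put(0,108){$\phi_{\rm f}L^d$}
\put(52,58){diffusive}
\put(143,82){diffusive}
\put(143,37){localized}
\end{picture}
\caption{Dynamical phase diagram of the PP hard-sphere system for $L\to\infty$, according to (II). The thick line applies to both the self and the collective dynamics. For $\ln z/\ln L>d$ (dotted line), the QA system is localized at all fluid activities.}
\label{fig}
\end{figure}

The derivations use two standard tools. The first is the insertion identity \cite{NguZes}. For grand-canonical hard spheres with configuration $\omega$, possibly among fixed obstacles, and any $h\geq0$,
\begin{equation}
\Big\langle\sum_{\mathbf r}h(\mathbf r;\omega\setminus\mathbf r)\Big\rangle
=z^p\Big\langle\int d\mathbf r\,h(\mathbf r;\omega)\Big\rangle .
\label{ins}
\end{equation}
The sum is over ordered $p$-tuples of distinct centers, and the integral is over the $p$-tuples that can be added to $\omega$ without overlap. In particular, $\langle N_{\rm f}\rangle=z_{\rm f}\langle|H|\rangle$.

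The second is the variational principle for reversible dynamics \cite{DeM,Spohn}. Let $\Omega$ be the generator, $\psi$ the instantaneous drift of the displacement considered, and $a$ the mean rate of its squared jumps. Reversibility gives
\begin{equation}
M(t)=at-2\int_0^t(t-\tau)\,(\psi,e^{\tau\Omega}\psi)\,d\tau ,
\end{equation}
with the equilibrium scalar product. So $M$ is concave and $M(t)\geq2Dt$. Setting $\mathcal E[F]=a-4(\psi,F)-2(F,\Omega F)$ and completing the square,
\begin{equation}
W(s)\equiv s^2\!\int_0^\infty\! e^{-st}M(t)\,dt=\inf_F\{\mathcal E[F]+2s(F,F)\},\qquad 2D=\inf_F\mathcal E[F].
\label{var}
\end{equation}
The trial function $F$ may depend on the matrix. Explicitly,
\begin{align}
\mathcal E_{\rm s}[F]&=\frac{w}{\langle N_{\rm f}\rangle}\Big\langle\sum_{i,j}\int dy\,\big[\delta_{ij}(y-r_j)_1+F(\omega^{jy},i)-F(\omega,i)\big]^2\Big\rangle,\label{Es}\\
\mathcal E_{\rm c}[F]&=\frac{w}{\langle N_{\rm f}\rangle}\Big\langle\sum_{j}\int dy\,\big[(y-r_j)_1+F(\omega^{jy})-F(\omega)\big]^2\Big\rangle,\label{Ec}\\
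\mathcal E_0[F]&=\frac{w}{\langle|V|\rangle}\Big\langle\int_{r,y\in V,\ |y-r|\leq L}dr\,dy\,\big[(y-r)_1+F(y)-F(r)\big]^2\Big\rangle.\label{E0}
\end{align}
Here $i$ is the tagged particle, $\omega^{jy}$ is the fluid configuration after particle $j$ has jumped from $r_j$ to $y$, and the first two integrals run over accepted jumps.

Statement (I) follows from suitable trial functions. In the QA system, Eq.~\eqref{ins} shows that the fluid density at a point of $V$ is $z_{\rm f}$ times the probability that no fluid center is within distance $1$. It thus lies between $z_{\rm f}/\gamma$ and $z_{\rm f}$. Take $F=F_0(r_i)$ in Eq.~\eqref{Es} and $F=\sum_jF_0(r_j)$ in Eq.~\eqref{Ec}. Since accepted jumps end in $V$, both forms are at most $\gamma\mathcal E_0[F_0]$, which proves the bounds on $D_{\rm s}$ and $D_{\rm c}$. In the self case, one also has $(F,F)\leq\gamma(F_0,F_0)$, hence $W_{\rm s}\leq\gamma W_0$. By concavity, $tW(1/t)/M(t)$ lies between $1-e^{-1}$ and $1+e^{-1}$. The ratio of these numbers is less than $3$, which completes Eq.~\eqref{QA}.

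In the PP system, one goes from $x$ to $x'>x$ by a second pinning stage, in which each fluid particle stays mobile with probability $q=(1-x')/(1-x)$. Given $F$ for the first system, let $F'$ be its average over the stage at which each matrix particle of the second system was pinned. These labels are independent of the positions. By convexity, the averaging can only decrease the squares in Eqs.~\eqref{Es} and \eqref{Ec}. Each term survives the second stage with probability $q$ or $q^2$, while $\langle N_{\rm f}\rangle$ is multiplied by $q$. Hence $\mathcal E'[F']\leq\mathcal E[F]$, which is the monotonicity. For the lower bound, keep only $i=j$ in Eq.~\eqref{Es} and apply Eq.~\eqref{ins} to the jumping particle in either form. The result is Eq.~\eqref{E0} with $H$ in place of $V$, for a trial function $F(\omega\cup y)$ which can again be averaged over the labels. It is at least $2D_0(\phi)$.

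We now prepare the proof of (II) with three static estimates on the bulk system. A \emph{cell} is a cube $Q$ of fixed side $\ell$. The meshes of all grids are tacitly adjusted by $O(1/\Lambda)$ to fit the box. Constants $c,C>0$ never depend on $\Lambda$ or $t$, and in estimates of the probability of a single cell or block they do not depend on $z$ or $L$.

The first estimate is elementary. Given $\delta>0$, let $N_\pm=(1\pm\delta)\phi_{\rm cp}\ell^d/v$. For $\ell$ large, then $z$ large, the number $N_Q$ of centers in $Q$ obeys
\begin{equation}
N_Q\leq N_+,\qquad P(N_Q\geq N_-\mid\text{configuration outside }Q)\geq1-\delta .
\label{full}
\end{equation}
Indeed, repeating the content of $Q$ with period $\ell+1$ gives a packing, whence the upper bound. Conversely, a piece of a slightly dilated dense packing provides $\lceil N_-\rceil$ centers at distances greater than $1$ from each other and from the outside of $Q$. Nearby configurations have weight at least $cz^{\lceil N_-\rceil}$, while those with fewer centers have total weight at most $Cz^{\lceil N_-\rceil-1}$. It follows that $\phi\geq(1-\delta)^2\phi_{\rm cp}$ for large $z$. In particular, $z$ stays bounded as $\Lambda\to\infty$ at fixed $\phi<\phi_{\rm cp}$.

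The other two estimates are the core of the argument. Fix $\ell$ and $0<\alpha\leq1/(4d)$. We claim that there are $R$ and $\beta>0$ such that, for large $z$, and conditionally on any configuration outside the $R$-neighborhood $B$ of $Q$,
\begin{gather}
P(Q\text{ contains a hole})\leq Cz^{-1+2d\alpha},\label{hole}\\
P(\text{a center in }Q\text{ has another one closer than }1+z^{-\alpha})\leq Cz^{-\beta}.\label{gap}
\end{gather}
The mean \emph{volume} of the holes is of order $1/z$ by Eq.~\eqref{ins}. This does not imply Eq.~\eqref{hole}, because it does not control holes of tiny volume, any of which could eventually be used by a jump.

To prove the claim, choose an integer $J$ such that
\begin{equation}
\big(1+\sqrt{\alpha/2J}\,\big)^{J-1}>J(4J+5)^d ,
\label{J}
\end{equation}
which is possible since the left-hand side grows like $\exp\sqrt{\alpha J/2}$. Put $\beta=\alpha/2J$, $R=2J+4$, and $g_j=z^{-\alpha+j\beta}$ for $0\leq j\leq J$. All $g_j$ vanish as $z\to\infty$.

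In the case of Eq.~\eqref{hole}, fix $Cg_0^{-d}$ points which approximate every point of $Q$ to within $g_0$. If $Q$ contains a hole, one of them, $y$, is at distance at least $1-g_0$ from all centers, and we set $S_0=\{y\}$. In the case of Eq.~\eqref{gap}, $S_0$ is the close pair. For $j\geq1$, form $S_j$ by adding to $S_{j-1}$ the $m_j$ new centers closer than $1+g_j$ to it, which make up generation $j$. Let $U_k=\sum_{j=1}^k(k+1-j)m_j$, with $U_0=U_{-1}=0$. Then there is $k$, $0\leq k<J$, such that
\begin{equation}
m_{k+1}\leq\beta U_k .
\label{stop}
\end{equation}
Suppose not. Since $m_{k+1}=U_{k+1}-2U_k+U_{k-1}$, we would have $U_1\geq1$ and $U_{k+1}\geq(2+\beta)U_k-U_{k-1}$. By induction, $U_{k+1}\geq\lambda U_k$, where $\lambda\geq1+\sqrt\beta$ solves $\lambda+1/\lambda=2+\beta$. But $S_J$ lies in a ball of radius $2J+2$, so $U_J\leq J(4J+5)^d$, in contradiction with Eq.~\eqref{J}.

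The integers $k,m_1,\dots,m_{k+1}$ take a bounded number of values. Fix them subject to Eq.~\eqref{stop}, and fix $y$ in the first case. Call $P_*$ the probability of the corresponding event and $p$ the number of centers in $S_k$. For a configuration $\omega$, let $A(\omega)$ be the set of $p$-tuples, listed by generation, with the following properties:

(i) their points are at distance at least $1$ from each other, and at least $1-g_0$ from $y$;

(ii) their points, and $y$, are at distance at least $1+g_{k+1}$ from $\omega$;

(iii) each point of generation $j\geq1$ is within $1+g_j$ of a point of an earlier generation, $S_0$ being generation $0$.

\noindent
In the second case, the conditions on $y$ are dropped, the first point lies in $Q$, and the second is within $1+g_0$ of it. When the event occurs, the centers of $S_k$ form an element of $A(\omega\setminus S_{k+1})$. Applying Eq.~\eqref{ins} to all centers of $S_{k+1}$ therefore gives
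\begin{equation}
P_*\leq Cz^{p+m_{k+1}}\langle|A|\rangle .
\label{step1}
\end{equation}

Divide space into cubes of side $\theta=g_{k+1}/\{\sqrt d\,[1+4(R+\sqrt d\,\ell)]\}$, and let $\mathcal N(\omega)$ be the number of products of $p$ such cubes that meet $A(\omega)$. A spherical shell with radii $1-g_0$ and $1+g_j$ occupies a volume at most $4d\theta^{d-1}g_j$ in any cube. Integrating over the points from the last to the first, each point of generation $j\geq1$ thus brings a factor $C\theta^dz^{-\beta(k+1-j)}$, and
\begin{equation}
|A|\leq C\mathcal N\theta^{dp}z^{-\beta U_k}.
\label{step2}
\end{equation}
In the second case, the close pair brings an extra factor $Cg_0/\theta\leq Cz^{-\beta}$.

It remains to bound $\mathcal N$. In the first case, append to each product the cube containing $y$, so that it has $p'=p+1$ factors. In the second, let $p'=p$. Dilate all the products by $1+4\sqrt d\,\theta$ about the center of $Q$. For large $z$, $g_0\leq\sqrt d\,\theta$, so the points of any dilated tuple are at mutual distances at least $(1+4\sqrt d\,\theta)(1-3\sqrt d\,\theta)>1$. By the choice of $\theta$, they are within $g_{k+1}$ of the corresponding points of a tuple in $A$, or of $y$. Hence they lie in $B$ and, by (ii), can be added to $\omega$. The dilated products are disjoint and $B$ holds a bounded number of centers, so Eq.~\eqref{ins} yields
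\begin{equation}
z^{p'}\theta^{dp'}\langle\mathcal N\rangle\leq C .
\label{step3}
\end{equation}
Equations \eqref{stop}--\eqref{step3} give $P_*\leq Cz^{-\beta}$ in the second case, which is Eq.~\eqref{gap}. In the first, they give $P_*\leq Cz^{-1}\theta^{-d}\leq Cz^{-1+d\alpha}$, and the sum over $y$ gives Eq.~\eqref{hole}.

These local estimates will be propagated by the Peierls argument, in two familiar forms. Suppose that sites of a cubic grid are good or bad, and that any $m$ sites at mutual distances at least $r$ are all bad with probability at most $\kappa^m$. Suppose also that $\kappa$ is small enough, given $r$, $d$, and the maximal step of the paths considered.

(P1) The probability that some self-avoiding path of $m$ sites from a given site has at least half of its sites bad is at most $e^{-m}$. Indeed, there are at most $C^m$ paths and $2^m$ subsets of each, and a fixed fraction of any subset is $r$-separated.

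(P2) On a large periodic grid with $n$ sites per side, there are on average at least $cn^{d-1}$ disjoint closed chains of good nearest neighbors winding once along the first axis. To see this, cut each of the $n^{d-2}$ parallel planar layers into a cylinder that is periodic along this axis. By (P1), with probability at least $1/2$, every path between its two ends, diagonal steps allowed, has at least $n/2$ good sites. Let $T$ be the least number of good sites on a path from the first end to a given site. For each $1\leq k\leq n/2$, the good sites with $T=k$ cut all paths between the ends. By planar duality, they contain a winding chain.

We can now prove (IIa). Link two centers when they are closer than $1+g$, with $g=z^{-\alpha}$, and set $\xi=(\ln z)^2$. By Eq.~\eqref{gap} and (P1), the centers in clusters of diameter larger than $\xi$ have density at most $Ce^{-c\xi}$ for large $z$. Delete them, and dilate each remaining cluster about one of its centers by $1+g/3\xi$. No center moves by more than $g/3$, so all distances are now at least $1+g/3\xi$. Therefore, for large $z$ and then large $\Lambda$,
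\begin{equation}
\phi\leq\phi_{\rm cp}(1+g/3\xi)^{-d}+Ce^{-c\xi}\leq\phi_{\rm cp}-z^{-2\alpha}.
\end{equation}
With $\alpha=\varepsilon/[4(d+1)]$ and $z=L^{d+1}$, this reads $\phi\leq\phi_{\rm cp}-L^{-\varepsilon/2}$. Since $\phi$ increases with $z$, (IIa) follows.

We turn to the localized states (IIb). Two points of $V$ are said to belong to the same \emph{pore} if they are joined by a chain of points of $V$ with steps at most $L$. A fluid particle never leaves its pore. In the PP system, each point of $V$ is either a hole or within distance $1$ of a fluid center, and we control these two possibilities separately.

Take $\delta=\varepsilon/10$ in Eq.~\eqref{full}. Given the bulk configuration, the cells contain fluid centers independently, each with probability at most
\begin{equation}
(1-x)N_+\leq\frac{1+\delta}{(1-\delta)^2}\,\frac{\phi_{\rm f}\ell^d}{v}\leq(1-0.7\varepsilon)\,\frac{\eta_{\rm c}\ell^d}{vL^d}.
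\end{equation}
Put $L_+=L+2+2\sqrt d\,\ell$ and $v\nu_+L_+^d=(1-\varepsilon/2)\eta_{\rm c}$. For large $L$, the above probability is less than $1-e^{-\nu_+\ell^d}$. We can thus construct a Poisson process of density $\nu_+$, independent of the bulk configuration, with a point in every cell that contains a fluid center. Its graph with links of range $L_+$ is subcritical. The probability that the cluster of a given point reaches a distance $KL_+$ then decays exponentially in $K$ \cite{MeeRoy,Penrose}.

Divide the box into blocks of side $b=KL$. Call a block bad if the concentric cube of side $4b$ contains a hole, or a linked chain of Poisson points of extent at least $b/2$. The second event has probability at most $CK^de^{-cK}$. For the first, take $\alpha=\varepsilon/[4d(d+1)]$ in Eq.~\eqref{hole}. Since $z\geq L^{d+\varepsilon}$, its probability is at most $CK^dL^{-\varepsilon/2}$, whatever the configuration outside the concentric cube of side $5b$. Choosing $K$ large, then $L$ large, we can apply (P1).

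If a pore meets a block and leaves the concentric cube of side $3b$, the block is bad. Indeed, in the absence of holes, each point of the escaping chain is within $1+\sqrt d\,\ell$ of a Poisson point, and these points form a linked chain. By (P1), the diameters of the pores meeting a given block thus have exponential tails, uniformly in $\Lambda$. The same holds for the QA system, where $V$ is the set of holes of the bulk configuration and no Poisson points are needed.

The probability that some pore has an extent larger than $\Lambda/4$ is exponentially small in $\Lambda$. Since $|u_i|$ is at most $L$ times the number of attempts, this event does not contribute to $M(t)$ as $\Lambda\to\infty$ at fixed $t$. Otherwise, $|u_i|$ is at most the diameter $\Delta$ of the pore of particle $i$, which holds at most $(2\Delta+1)^d$ particles. Given the matrix, the fluids in different pores do not interact, so they are independent, and their displacements have zero mean by reversibility. Consequently, up to terms that vanish as $\Lambda\to\infty$,
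\begin{equation}
\langle N_{\rm f}\rangle M_{\rm s,c}(t)\leq\Big\langle\sum_{\rm pores}(2\Delta+1)^{2d}\Delta^2\Big\rangle\leq C\Lambda^d ,
\end{equation}
because each block meets a bounded number of pores. Finally, $\langle N_{\rm f}\rangle\geq c\Lambda^d$. In the QA case, this follows from $\langle N_{\rm f}\rangle\geq z_{\rm f}\langle|V|\rangle/\gamma$ and $z\langle|V|\rangle=\phi_{\rm m}\Lambda^d/v$. This proves (IIb).

For the diffusive states (IIc), we bound $\mathcal E[F]$ from below by means of disjoint winding paths, as is done for random resistor networks \cite{GriKes} and lattice gases \cite{TonBir,BloTon}. The common step is the following. Suppose that, for each configuration, a sum of squares contains $N_{\rm w}$ disjoint groups of terms, with at most $C\Lambda^d$ terms in all, and that the quantities being squared add up to at least $\Lambda$ in absolute value within each group. If $\langle N_{\rm w}\rangle\geq c\Lambda^{d-1}$, the Cauchy-Schwarz inequality gives
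\begin{equation}
\langle\text{sum of squares}\rangle\geq\frac{\Lambda^2\langle N_{\rm w}^2\rangle}{C\Lambda^d}\geq c\Lambda^d .
\label{CS}
\end{equation}

Assume first that $z\leq L^{d-\varepsilon}$. By (I), it is enough to bound $D_0(\phi)$. Consider a ball of radius $2$, with the configuration outside it fixed, and let $X$ be the volume of the holes in it. By Eq.~\eqref{ins}, $z\langle X\rangle$ is at least the probability that the ball contains a center. If it contains none, $X\geq2^dv$. So $\langle X\rangle\geq c/(1+z)$. Since $X$ is bounded, it exceeds $X_0=c/(1+z)$ with probability at least $c/(1+z)$, for a smaller $c$.

A block of side $L/(2\sqrt d)$ contains $cL^d$ well separated balls of this kind. Call it good if one of them has $X\geq X_0$. It is bad with conditional probability at most $\exp(-cL^\varepsilon)$, so (P2) applies. Any two points in adjacent blocks are within distance $L$. By convexity, two adjacent good blocks contribute to the integral in Eq.~\eqref{E0} at least $X_0^2$ times the square of the mean of the bracket over their holes. These means add up to $\Lambda$ along a winding chain, since $F$ cancels. Equation \eqref{CS} then bounds $D_0(\phi)$ from below, uniformly in $\Lambda$.

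Assume next that $z>L^{d-\varepsilon}$ and $\phi_{\rm f}\geq(1+\varepsilon)\eta_{\rm c}L^{-d}$. Let $G$ be the graph in which two fluid centers are linked, $j\sim k$, if $|r_j-r_k|\leq L$. In Eqs.~\eqref{Es} and \eqref{Ec}, keep only the jumps that end in $H$, and apply Eq.~\eqref{ins} to the arrival point. This point becomes a center $k$ of an equilibrium configuration $\omega$, and the jump leads from $\omega\setminus k$ to $\omega\setminus j$. With $f(k)=F(\omega\setminus k)$ and $f(i,k)=F(\omega\setminus k,i)$, we get
\begin{align}
\mathcal E_{\rm c}[F]&\geq\frac{w}{z_{\rm f}\langle N_{\rm f}\rangle}\Big\langle\sum_{j\sim k}[(r_k-r_j)_1+f(j)-f(k)]^2\Big\rangle,\label{vc}\\
\mathcal E_{\rm s}[F]&\geq\frac{w}{z_{\rm f}\langle N_{\rm f}\rangle}\Big\langle\sum_{i\sim k}[(r_k-r_i)_1+f(k,i)-f(i,k)]^2
+\sum_{j\sim k}\ \sum_{i\neq j,k}[f(i,j)-f(i,k)]^2\Big\rangle.\label{vs}
\end{align}
The right-hand sides describe one vacancy moving on $G$. We show that $G$ contains on average $c\Lambda^{d-1}$ disjoint simple cycles with nonzero winding along the first axis, and with a further property: the two neighbors of any vertex $i$ of a cycle are joined in $G$ by a detour of bounded length that avoids $i$.

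By Eq.~\eqref{full}, with $\delta=\varepsilon/10$, a cell contains a fluid center with probability at least $(1-\delta)(1-x^{N_-})$, whatever the positions and labels outside it. Here $1-x\geq\phi_{\rm f}/\phi_{\rm cp}$ and $(1-\delta)^2(1+\varepsilon)\geq1+0.6\varepsilon$. For large $L$, this probability therefore exceeds $1-e^{-\nu_-\ell^d}$, where $L_-=L-2\sqrt d\,\ell$ and $v\nu_-L_-^d=(1+\varepsilon/2)\eta_{\rm c}$. Revealing the cells one by one, we can construct a Poisson process of density $\nu_-$ such that every cell containing one of its points also contains a fluid center. Wherever no cell holds two Poisson points, their graph with links of range $L_-$ is thereby embedded in $G$.

This Poisson graph is supercritical. We use the theorem of Penrose and Pisztora \cite{PenPis,Penrose}: with probability tending to one as the side of a cube grows, the graph restricted to the cube has a component that crosses it, and no other component with a diameter larger than a fixed fraction of the side. Call a block of side $b=KL$ good if
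\begin{itemize}
\item it contains a path of diameter at least $b/2$;
\item any two paths of diameter at least $b/2$ in the concentric cube of side $5b$ are connected within that cube;
\item no cell meeting that cube holds two Poisson points.
\end{itemize}
The last condition fails with probability at most $CK^dL^{-d}$. For $K$ large, then $L$ large, blocks are thus good with probability close to one, and distant blocks are independent. The long paths of adjacent good blocks are connected.

Group the blocks into superblocks of $13^d$, called good if all their blocks are, and apply (P2) to them. In a winding chain of good superblocks, follow the line of blocks that joins their centers. Connecting the long paths of these blocks gives a closed walk that winds once, and this walk contains a simple cycle with nonzero winding. The cycle stays within two blocks of the line, so different chains give disjoint cycles.

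Let $i$ be a vertex of the cycle, and consider the cubic shell of blocks at distance exactly four blocks from that of $i$. These blocks are within six blocks of the line, hence good. The shell is connected since $d\geq2$, and none of its cubes of side $5b$ contains $i$. The long paths of its blocks are therefore all connected without passing through $i$. Followed from $i$ in either direction, the cycle enters the shell and then travels a further distance $b/2$, so it is connected to them as well. This provides the detour. It stays within seven blocks of $i$, so its length is bounded.

Along each cycle, the brackets of Eq.~\eqref{vc} add up to a nonzero multiple of $\Lambda$. For Eq.~\eqref{vs}, let the tagged particle jump to the next vertex of the cycle, let the vacancy take the detour to get ahead of it again, and repeat. After one turn the initial state is recovered, so the brackets again add up to a nonzero multiple of $\Lambda$. No term is used twice, and there are at most $C\Lambda^d$ of them. Since $z_{\rm f}$ and $\langle N_{\rm f}\rangle/\Lambda^d$ are bounded, Eq.~\eqref{CS} gives $D_{\rm s},D_{\rm c}\geq c>0$. Together with $M(t)\geq2Dt$, this completes the proof of (II).

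We may now compare these results with the predictions of Ref.~\cite{Kra11}. For the self dynamics, the two agree: the PP line is re-entrant and the QA line is not. The proof also identifies the mechanism. A dense equilibrium matrix offers only about $1/z$ vacant sites per unit volume, whereas pinning leaves one for each mobile particle. The monotonicity in (I) proves, for every $L$, that further pinning at fixed total density cannot speed up diffusion, as the MCT phase diagram suggests.

For the collective dynamics, they disagree. The MCT has QA states with freely relaxing density fluctuations at matrix densities where an isolated particle is localized. Equation \eqref{QA} excludes a nonzero $D_{\rm c}$ there, however short the jumps. For the present class of dynamics, the discrepancy noted in Ref.~\cite{Kra11} is thus resolved in favor of the simulations \cite{Kur10}, as one would expect from the picture of disconnected voids. Moreover, no phase with localized particles and collective transport survives in the limiting diagram of Fig.~\ref{fig}.

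The scope of (II) should be kept in mind. The range $L_0$ is large and has not been evaluated, and such jumps can pass over matrix particles. The window \eqref{window} lies near close packing, where the parent system may be crystalline, although no assumption on its structure was made. The re-entry seen with continuous trajectories at much lower matrix densities \cite{Kim09,Kim11} remains unproved. Also, a positive diffusion coefficient does not exclude a thermodynamic glass transition, so our results do not decide between the MCT and the random first-order scenario \cite{CamBir} on that point.

In summary, the re-entrant localization of the PP hard-sphere system and its absence in the QA system, so far known from simulations and approximate theories, have been proved for a reversible jump dynamics of large finite range in any dimension $d\geq2$. The PP localized phase is asymptotically the region $z>L^d$, $\phi_{\rm f}<\eta_{\rm c}L^{-d}$, for the self and collective dynamics alike. In the QA system, for any jump range, adding fluid cannot restore transport through a matrix that blocks an isolated particle.

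\end{document}
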